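# The Cost of Contextual Uncertainty: Optimal Private-Coin and One-Way Bounds, and a Polynomial Bound for Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In communication with contextual uncertainty, Bob must compute $g(x,y)$ while Alice knows only an approximation $f$ of $g$. Ghazi and Sudan gave a class on $n$-bit inputs that costs $O(1)$ bits with public coins and at least an iterated logarithm of $n$ with private coins. We improve this separation to $1$ versus $n-O(1)$, which is optimal up to the additive constant.

We also determine the worst-case one-way cost of uncertainty. It is $\Theta(k(I+\rho^{-2}))$, where $k$ is the cost without uncertainty, $I$ is the mutual information of the inputs, and $\rho$ is the correlation of the shared randomness. Finally, functions with interactive $k$-bit protocols can be computed under uncertainty with $O(k^2(k+I))$ bits. The previous bound was exponential in $k$.

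## 1. Model, previous work and results

### The model

All input sets are finite, Boolean functions take values $\pm1$, and logarithms are base 2. For a distribution $\mu$ on $X\times Y$, let $I(\mu)$ be the mutual information of its two coordinates, and let $\Delta_\mu(f,g)=\Pr_\mu[f\ne g]$.

Let $\mathcal F$ be a class of pairs of Boolean functions on $X\times Y$. In a *protocol for $\mathcal F$* [GKKS], Alice receives $(f,x)$ and Bob receives $(g,y)$. Here $(f,g)\in\mathcal F$ is adversarial, $(x,y)\sim\mu$, and both players know $\mu$. The protocol has error at most $e$ if, for every $(f,g)\in\mathcal F$, Bob outputs $g(x,y)$ with probability at least $1-e$. Its cost is the worst-case number of bits sent.

Private coins are always allowed. With *$\rho$-correlated randomness*, the players also receive uniform sign strings $r,r'$ of any desired length, where the pairs $(r_i,r'_i)$ are independent and $\mathbb E\,r_ir'_i=\rho$. The case $\rho=1$ is public randomness.

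Let $\mathcal T(\mu,k,\epsilon,\delta)$ consist of all pairs $(f,g)$ such that $\Delta_\mu(f,g)\le\delta$ and each of $f,g$ has an ordinary deterministic $k$-bit protocol with error at most $\epsilon$ under $\mu$. Let $\mathcal O(\mu,k,\epsilon,\delta)$ be the subclass in which these protocols are one-way, from Alice to Bob. Throughout, $k\ge1$, $\rho\in(0,1]$ and $\delta,\gamma,\theta\in(0,1/2)$.

### Previous work

To our knowledge, the best previous bounds are those of Ghazi, Komargodski, Kothari and Sudan [GKKS] and of Ghazi and Sudan [GS]. In the table, distance and error parameters are constants.

| Setting | Previously known | This paper |
|---|---|---|
| Private coins, uniform $n$-bit inputs | $\Omega(\log^{(t)}n)$ for constant $k$, with $t$ depending on $\delta$ and the error [GS, Thm. 1.1] | $n-O(1)$ for $k=1$ |
| One-way, public coins | $\Omega(\sqrt{kI})$ [GS, Thm. 1.3] and $O(k(1+I))$ [GKKS] | $\Theta(k(1+I))$ |
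| Two-way, public coins, $k=1$ | $\Omega(\sqrt I)$ [GKKS] | $\Omega(I)$ |
| One-way, $\rho$-correlated randomness | $O(k/\rho^2)$ when $I=0$ [GS, Thm. 1.2] | $\Theta(k(I+\rho^{-2}))$ |
| Interactive class $\mathcal T$ | $O(2^k(1+I))$, by converting to one-way and applying [GKKS] | $O(k^2(k+I))$ |

Here $\log^{(t)}$ is the $t$-fold iterated logarithm. Ghazi and Sudan note that their private-coin construction cannot give more than $O(\log\log n)$.

### New results

**Theorem 1 (private coins).** Let $N=2^n$ and let $\mu$ be uniform on $[N]^2$. For $a:[N]\to\{\pm1\}$ put $f_a(x,y)=a(x)a(y)$. Let $\mathcal F_1$ consist of the pairs $(f_a,f_b)$ for which $a$ and $b$ differ in at most $\delta N/2$ places.

Then $\mathcal F_1\subseteq\mathcal O(\mu,1,0,\delta)$, and $\mathcal F_1$ has a one-bit public-coin protocol with error at most $\delta$. Every private-coin protocol for $\mathcal F_1$ with error at most $1/2-\gamma$, with any number of rounds, costs at least
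$$n-\log\frac1{\min\{\delta/2,\gamma\}}.$$

Alice can always send $x$ using $n$ bits, so this is optimal up to the additive constant. In particular, Newman's simulation of public coins by private coins has no analogue in this model.

**Theorem 2 (correlated inputs and randomness).**

(a) For every $\mu$, the class $\mathcal O(\mu,k,\epsilon,\delta)$ has a one-way protocol with $\rho$-correlated randomness, error at most $\epsilon+2\delta+\theta$, and cost
$$O\!\left(\frac{kI(\mu)}{\theta^4}+\frac{k+\log(1/\theta)}{\theta^2\rho^2}\right).$$

(b) For all $k,\rho$ and $I\ge0$ there is a $\mu$ with $I(\mu)\le I$ such that every one-way protocol for $\mathcal O(\mu,k,0,\delta)$ with $\rho$-correlated randomness and error at most $1/2-\gamma$ costs $\Omega_{\delta,\gamma}(k(I+\rho^{-2}))$.

(c) For all sufficiently large $m$ there is a $\mu$ on pairs of $m$-bit strings, so that $I(\mu)\le m$, such that every two-way public-coin protocol for $\mathcal O(\mu,1,0,\delta)$ with error at most $1/2-\gamma$ costs $\Omega_{\delta,\gamma}(m)$.

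For $\epsilon=0$, parts (a) and (b) match at every fixed error in $(2\delta,1/2)$. This determines the exponent of $I$, a question of [GKKS]. Part (a) answers the question in [GS, §7] about correlated randomness for non-product distributions.

**Theorem 3 (interaction).** For every $\mu$, the class $\mathcal T(\mu,k,\epsilon,\delta)$ has a public-coin protocol with error at most $3\epsilon+\delta+\theta$ and cost $O\big(k^2(k+I(\mu))/\theta^4\big)$.

Ghazi and Sudan report that no nontrivial protocol was known even for functions with two-round protocols. Theorem 3 applies to any number of rounds, although it does not preserve that number.

## 2. Tools

Write $D$ for relative entropy in bits and $\mathrm{TV}$ for total variation distance. We use $D\ln2\le\chi^2$ and Pinsker's inequality $\mathrm{TV}\le\sqrt{D\ln2/2}\le\sqrt D$. We also use four known results.

**Fact A (Borsuk–Ulam for $\{\pm1\}^k$; Özaydin, Volovikov, Sarkaria; see [Sar]).** Let $\Gamma=\{\pm1\}^k$ and let $E_d$ be its $(d+1)$-fold join. A point of $E_d$ consists of weights $t_0,\dots,t_d\ge0$ summing to 1 and labels $\sigma_0,\dots,\sigma_d\in\Gamma$, where labels of weight zero are ignored. The group $\Gamma$ acts by multiplying all labels. If $V$ is a $d$-dimensional real representation of $\Gamma$ with no nonzero fixed vector, then every continuous equivariant map $E_d\to V$ has a zero.

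For $k=1$ this is the classical Borsuk–Ulam theorem.

**Fact B (Hadar, Liu, Polyanskiy and Shayevitz [HLPS]).** Suppose two players run an interactive randomized $c$-bit protocol on $\rho$-correlated sign strings. Let $P^\rho$ be the joint law of the transcript and one player's string. Then $D(P^\rho\|P^0)\le\rho^2c$. Public coins are allowed, by conditioning on them.

**Fact C (Braverman and Rao [BR]).** Suppose Alice knows a distribution $P$, Bob knows a distribution $Q$, and $\zeta\in(0,1/2)$. There is an interactive public-coin protocol of expected cost $O(D(P\|Q)+\log(1/\zeta))$ in which Alice samples from $P$ and Bob obtains the same sample with probability at least $1-\zeta$.

**Fact D ([GS, Lemma 6.3], based on [CGMS]).** Fix a known distribution on $Y$. Alice has $u:Y\to[-1,1]$ and Bob has $v_1,\dots,v_t:Y\to\{\pm1\}$. With $\rho$-correlated randomness and one message of $O(\theta^{-2}\rho^{-2}\log(t/\theta))$ bits, Bob can, with probability at least $1-\theta$, estimate all the values $\mathbb E[uv_i]$ to within $\theta$.

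Fact D is stated in [GS] for sign-valued $u$. The version above follows by rounding $u$ and splitting each point of $Y$ into equally likely copies whose signs average to the rounded value.

## 3. Lower bounds for weak randomness

The function $f_a$ determines $a$ only up to a global sign. We show that this symmetry prevents Alice from conveying $a(x)$.

The Borsuk–Ulam theorem was used for the sign-rank of Gap Hamming Distance by Hatami, Hosseini and Meng [HHM], with sharp bounds by Frick, Hosseini and Vasileuski [FHV]. Our argument is in the same spirit. The interval parametrization comes from the Hobby–Rice theorem and necklace splitting [Alo].

**Lemma 4.** Let $\Gamma=\{\pm1\}^k$. Suppose $p_1,\dots,p_L:\Gamma^N\times[N]\to\mathbb R$ satisfy $p_\ell(\sigma a,x)=p_\ell(a,x)$ for all $\sigma\in\Gamma$. Put $d=(2^k-1)L$. Then there are a point $b\in\Gamma^N$ and a distribution $\lambda$ on $\Gamma^N$ such that:

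1. every $a$ in the support of $\lambda$ differs from $b$ in at most $d$ places;
2. for independent $a\sim\lambda$ and uniform $x\in[N]$, and for each $\ell$, the number $\mathbb E[p_\ell(a,x)\mathbf 1\{a(x)=\sigma\}]$ does not depend on $\sigma$.

*Proof.* Given $e\in E_d$, cut $[0,N]$ into consecutive intervals of lengths $Nt_0,\dots,Nt_d$ with labels $\sigma_0,\dots,\sigma_d$. Independently for each $x\in[N]$, let $a(x)$ be the label of a uniform point of $[x-1,x]$. Call the resulting distribution $\lambda_e$.

It depends continuously on $e$, and $\lambda_{\sigma e}$ is the law of $\sigma a$ for $a\sim\lambda_e$. There are at most $d$ cuts, so at most $d$ coordinates of $a$ are nonconstant. Define
$$\Phi(e)_{\ell,\sigma}=\mathbb E_{a\sim\lambda_e,\,x}\big[p_\ell(a,x)\big(\mathbf 1\{a(x)=\sigma\}-2^{-k}\big)\big].$$

The map $\Phi$ takes values in the space $V$ of arrays with $\sum_\sigma v_{\ell,\sigma}=0$ for every $\ell$. This space has dimension $d$. The group acts on it by translating the index $\sigma$, with no nonzero fixed vector. The map $\Phi$ is continuous, and it is equivariant because the $p_\ell$ are invariant. By Fact A it has a zero $e$. Take $\lambda=\lambda_e$ and let $b$ be any point in its support. ∎

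**Proof of Theorem 1.** Without uncertainty, Alice sends $a(x)$. Also $f_a(x,y)=f_b(x,y)$ whenever $a$ and $b$ agree at both $x$ and $y$. Hence $\mathcal F_1\subseteq\mathcal O(\mu,1,0,\delta)$.

With public coins, choose a uniform $z\in[N]$. Alice sends $f_a(x,z)$ and Bob outputs $f_a(x,z)f_b(z,y)$. This is correct whenever $a$ and $b$ agree at $x$ and $z$, so the error is at most $\delta$.

Now take a private-coin protocol of cost $c$, and suppose that $L=2^c<N\min\{\delta/2,\gamma\}$. By the rectangle property, Bob's expected output on $((f_a,x),(g,y))$ is
$$\sum_{\ell=1}^L p_\ell(a,x)\,q_\ell(g,y).$$
Here $p_\ell$ is the probability that Alice's behavior is consistent with transcript $\ell$. The factor $q_\ell$ is the expectation of Bob's consistency indicator times his output.

Since $f_{-a}=f_a$, Lemma 4 applies with $k=1$ and $d=L$. It gives $\lambda$ and $b$ with $\mathbb E[p_\ell(a,x)a(x)]=0$ for all $\ell$. Every pair $(f_a,f_b)$ with $a$ in the support of $\lambda$ lies in $\mathcal F_1$. Run the protocol on this random pair. Since $y$ is independent of $(a,x)$,
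$$\mathbb E[\text{output}\cdot a(x)b(y)]=\sum_\ell\mathbb E[p_\ell(a,x)a(x)]\;\mathbb E[q_\ell(f_b,y)b(y)]=0.$$
The output therefore equals $a(x)b(y)$ with probability exactly $1/2$. So it equals $b(x)b(y)$ with probability at most $1/2+L/N<1/2+\gamma$, a contradiction. ∎

The same lemma handles correlated randomness. Let $\mu$ be uniform on $[N]\times([k]\times[N])$. For $a\in\Gamma^N$ put
$$f_a(x,(j,y))=a_j(x)a_j(y),$$
where $a_j(x)$ is the $j$th sign of $a(x)$. Let $\mathcal F_k$ consist of the pairs $(f_a,f_b)$ for which $a,b$ differ in at most $\delta N/2$ places. As before, $\mathcal F_k\subseteq\mathcal O(\mu,k,0,\delta)$.

**Proposition 5.** Let $N\ge 2^{1+k+k/\rho^2}/\min\{\delta,\gamma\}$. Every one-way protocol for $\mathcal F_k$ with $\rho$-correlated randomness and error at most $1/2-\gamma$ has cost $c\ge\gamma^2k/(4\rho^2)$.

*Proof.* We may assume $c\le k/\rho^2$. Let $p_\ell(a,x)$ be the probability that Alice sends $\ell$ on input $(f_a,x)$. Apply Lemma 4 with $L=2^c$, so that $d/N\le\min\{\delta,\gamma\}/2$.

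Give Alice $f_a$ with $a\sim\lambda$, and give Bob the fixed function $f_b$. Then $Z=a(x)$ is uniform on $\Gamma$ and independent of the message $M$. Bob's string $r'$ is independent of $(a,x)$, so
$$I(Z;M,r')=I(Z;r'\mid M)\le I(a,x,M;r')=I(M;r'\mid a,x)\le\rho^2c.$$
The last step is Fact B for each fixed $(a,x)$, since for a one-way protocol $P^0$ is the product of the marginals of $(M,r')$.

On the other hand, Bob's output times $b_j(y)$ equals $Z_j$ with probability at least $1/2+\gamma-d/N\ge1/2+\gamma/2$. Let this probability, conditioned on $j$, be $1/2+\gamma_j$. Pinsker's inequality gives $I(Z_j;M,r')\ge\gamma_j^2$. The $Z_j$ are independent, so
$$I(Z;M,r')\ge\sum_j\gamma_j^2\ge k\gamma^2/4.\qquad∎$$

## 4. Lower bounds from correlated inputs

We hide a noise-stable function $h_w$ by giving Alice a random function $F$ and giving Bob $G=Fh_w$. Shifting both inputs slightly in the direction $w$ flips $h_w$ but barely changes the joint law of the inputs. A successful protocol must therefore respond to the shift. Neither player knows $w$, and we show that responding to the shift is expensive.

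### 4.1 The construction

Set
$$\tau=\frac{\min\{\delta,\gamma\}}{16},\qquad \eta=\tau^4,\qquad \alpha=\frac{1}{\tau^3\sqrt m},\qquad B=\alpha\eta m=\tau\sqrt m,$$
where $m\ge\tau^{-10}$ is an integer. Note that $\alpha<1$.

For $s,t\in\{0,\alpha\}$, define a distribution $\mathcal D_{s,t}$ as follows.

- Choose $w\in\{\pm1\}^m$ uniformly.
- Independently for each $i$, let $z_i=0$ with probability $\eta$, and otherwise let $z_i$ be a uniform sign.
- If $z_i\ne0$, put $x_i=y_i=z_i$. If $z_i=0$, let $x_i$ and $y_i$ be independent signs with means $sw_i$ and $tw_i$.

Under $\mathcal D_{0,0}$ the pair $(x,y)$ is independent of $w$. Call its law $\mu_0$.

For $u\in\{0,\pm1\}^m$ and a phase $\varphi$ to be chosen, define
$$h_w(u)=(-1)^{\lfloor(\langle w,u\rangle+\varphi)/B\rfloor},$$
and put
$$p_0=\Pr_{\mathcal D_{0,0}}[h_w(x)\ne h_w(z)],\qquad p_1=\Pr_{\mathcal D_{\alpha,\alpha}}[h_w(x)\ne-h_w(z)].$$

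The sum $\langle w,x-z\rangle$ has mean $0$ under $\mathcal D_{0,0}$ and mean $B$ under $\mathcal D_{\alpha,\alpha}$. Its variance is at most $\eta m$ in both cases. A uniformly shifted grid of spacing $B$ separates two reals $v,v'$ with probability at most $|v-v'|/B$. So, for uniform $\varphi\in[0,B)$, each of $p_0,p_1$ has expectation at most $\sqrt{\eta m}/B=\tau$. Fix $\varphi$ with
$$p_0+p_1\le2\tau.\tag{1}$$

By symmetry, $p_0$ is unchanged if we condition on $w$ or replace $x$ by $y$. Hence, for every $w$,
$$\Pr_{\mu_0}[h_w(x)\ne h_w(y)]\le2p_0\le\delta.\tag{2}$$

Finally, add to each $\mathcal D_{s,t}$ an independent uniformly random function $F:\{\pm1\}^m\to\{\pm1\}$, and put $G=Fh_w$. Then $G$ is also uniform and independent of $(w,z,x,y)$.

In the *basic game*, the inputs are drawn from $\mathcal D_{0,0}$. Alice gets $(F,x)$, Bob gets $(G,y)$, and Bob must output $G(x)G(y)$.

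**Lemma 6.** Every two-way public-coin protocol that wins the basic game with probability at least $1/2+4\tau$ has cost $c\ge5\tau^8m-3$.

*Proof.* Let $W$ be Bob's output multiplied by $F(x)G(y)$. The players win exactly when $W=h_w(x)$. Write $\mathbb E_{s,t}$ for expectation when the protocol is run on inputs from $\mathcal D_{s,t}$, and put
$$e_{s,t}=\mathbb E_{s,t}[W h_w(z)].$$
By assumption, $\mathbb E_{0,0}[Wh_w(x)]\ge8\tau$.

*Step 1: $e_{0,0}$ and $e_{\alpha,\alpha}$ are far apart.* For fixed $w$, the pairs $(w_ix_i,w_iy_i)$ are independent and identically distributed. Under $\mathcal D_{0,0}$, the values $++$ and $--$ each have probability at least $1/4$, and the other two values each have probability $\eta/4$.

Passing to $\mathcal D_{\alpha,\alpha}$ changes the first two probabilities by $\eta(\alpha^2\pm2\alpha)/4$ and the other two by $-\eta\alpha^2/4$. The $\chi^2$-divergence per coordinate is therefore at most
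$$2\eta^2\alpha^2+\eta\alpha^4=\frac{2\tau^2}m+\frac{\tau^{-8}}{m^2}\le\frac{3\tau^2}m.$$

By additivity of relative entropy and Pinsker's inequality, the two laws of $(w,F,x,y)$ are within total variation distance $\sqrt{3\tau^2/2}\le3\tau/2$. The variable $Wh_w(x)$ depends only on this tuple and the protocol's coins. Thus $\mathbb E_{\alpha,\alpha}[Wh_w(x)]\ge5\tau$. By (1),
$$e_{0,0}-e_{\alpha,\alpha}\ge(8\tau-2p_0)+(5\tau-2p_1)\ge9\tau.\tag{3}$$

*Step 2: shifting Alice's input.* Suppose Alice holds a string $u$ and Bob holds $w$, where $u,w$ are $s$-correlated and $s\in\{0,\alpha\}$ is unknown. They publicly sample $F$ and $z$. Alice forms $x$ by filling the zeros of $z$ with the corresponding entries of $u$. Bob forms $y$ by filling them with uniform signs, and sets $G=Fh_w$. This produces exactly $\mathcal D_{s,0}$.

They run the protocol and announce three more bits: Bob's output times $G(y)$, the bit $F(x)$, and the bit $h_w(z)$. The transcript now determines $Wh_w(z)$. Fact B and Pinsker's inequality give
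$$|e_{\alpha,0}-e_{0,0}|\le2\alpha\sqrt{c+3}.$$

*Step 3: shifting Bob's input.* Now suppose Alice holds $w$ and Bob holds a $t$-correlated string $v$, where $t\in\{0,\alpha\}$. They publicly sample $G$ and $z$. Alice sets $F=Gh_w$ and forms $x$ by filling the zeros of $z$ with independent signs of means $\alpha w_i$. Bob forms $y$ by filling them from $v$. This produces exactly $\mathcal D_{\alpha,t}$. The same argument, with Alice announcing $h_w(z)$, gives
$$|e_{\alpha,\alpha}-e_{\alpha,0}|\le2\alpha\sqrt{c+3}.$$

Combining these bounds with (3) yields $9\tau\le4\alpha\sqrt{c+3}$. Hence $c+3\ge5\tau^8m$. ∎

**Proof of Theorem 2(c).** Put $f(x,y)=F(x)F(y)$ and $g(x,y)=G(x)G(y)$. By (2), every such pair lies in $\mathcal O(\mu_0,1,0,\delta)$. A protocol for this class with error at most $1/2-\gamma$ wins the basic game with probability at least $1/2+\gamma$. Apply Lemma 6. ∎

### 4.2 Gaining a factor of $k$ without increasing the mutual information

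Define $\mu$ as follows. Alice gets independent uniform strings $x^1,\dots,x^k\in\{\pm1\}^m$. Bob gets a uniform $j\in[k]$ and a string $y\sim\mu_0(\cdot\mid x^j)$. The index $j$ is independent of Alice's input and $y$ has $m$ bits, so $I(\mu)\le m$.

**Proposition 7.** There is an integer $m_0=m_0(\delta,\gamma)$ such that, for $m\ge m_0$, every one-way public-coin protocol for $\mathcal O(\mu,k,0,\delta)$ with error at most $1/2-\gamma$ has cost $c=\Omega_{\delta,\gamma}(km)$.

*Proof.* Take $k$ independent copies $(F_i,G_i)$ of $(F,G)$. Define
$$f(x,(j,y))=F_j(x^j)F_j(y),\qquad g(x,(j,y))=G_j(x^j)G_j(y).$$
Both functions have exact $k$-bit one-way protocols, and (2) gives $\Delta_\mu(f,g)\le\delta$. Fix the protocol's coins so that its success probability on this random instance is at least $1/2+\gamma$.

Let $A_i=(F_i,x^i)$, let $\mathbf G=(G_1,\dots,G_k)$, and let $M$ be Alice's message. The $A_i$ are independent given $\mathbf G$, so
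$$\sum_i I(M;A_i\mid\mathbf G)\le H(M)\le c.$$

At least a $\gamma$ fraction of the indices $j$ have conditional success probability at least $1/2+\gamma/2$. Among them, fix one with $I(M;A_j\mid\mathbf G)\le c/(\gamma k)$.

We now play the basic game, treating its inputs as $(A_j;G_j,y)$. The players publicly sample the functions $G_i$ for $i\neq j$.

- Alice knows the conditional law $P$ of $M$ given $A_j$ and $(G_i)_{i\ne j}$. By independence of the copies, this is also its law given $(A_j,\mathbf G,y)$.
- Bob knows the conditional law $Q$ of $M$ given $\mathbf G$.

We have $\mathbb E\,D(P\|Q)=I(M;A_j\mid\mathbf G)\le c/(\gamma k)$. The players sample $M$ using Fact C with $\zeta=\gamma/8$, and Bob applies the original decoder. They abort if the communication exceeds $8/\gamma$ times its overall expectation, which happens with probability at most $\gamma/8$.

The resulting protocol has cost $O_\gamma(c/k+1)$ and wins with probability at least $1/2+\gamma/4\ge1/2+4\tau$. Lemma 6 completes the proof. ∎

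**Proof of Theorem 2(b).** If $I\ge\max\{m_0,\rho^{-2}\}$, use Proposition 7 with $m=\lfloor I\rfloor$. It applies because public coins can simulate $\rho$-correlated randomness. Otherwise $I+\rho^{-2}\le(m_0+1)\rho^{-2}$, and we use Proposition 5, whose distribution has mutual information zero. ∎

## 5. Making the inputs look independent

The players disagree about the function, but they agree about $\mu$. They can therefore deterministically remove the correlation that short protocols can detect. The argument is in the spirit of weak regularity [FK] and correlation rounding [BRS].

For a distribution $\pi$ on $X\times Y$, let $\pi^\times$ be the product of its marginals. We use two measures of the distance between them.

- $d_C(\pi)$ is the largest total variation distance between the laws, under $\pi$ and $\pi^\times$, of the transcript of a deterministic $C$-bit protocol.
- $d_C^\to(\pi)$ is the largest such distance for the pair $(M(x),y)$, over all maps $M:X\to\{0,1\}^C$.

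**Lemma 8.** There is a deterministic protocol, depending only on $\mu,C,\theta$, of cost at most $CI(\mu)/\theta^2$, such that the conditional input distribution $\pi$ given its transcript satisfies $\mathbb E\,d_C(\pi)\le\theta$. There is also such a one-way protocol with $d_C^\to$ in place of $d_C$.

*Proof.* Proceed in stages. In each stage, run a protocol attaining $d_C(\pi)$ for the current conditional distribution $\pi$. Its leaves are rectangles $R$, so each $\pi^\times|_R$ is a product distribution. Mutual information is the minimum relative entropy to a product distribution. The chain rule and Pinsker's inequality thus give
$$I(\pi)=D(\pi\|\pi^\times)\ge d_C(\pi)^2+\sum_R\pi(R)\,I(\pi|_R).$$

In the one-way case, Alice sends a message $M$ attaining $d_C^\to(\pi)$. The corresponding inequality follows from $I(x;y)=I(M;y)+I(x;y\mid M)$ and $I(M;y)\ge d_C^\to(\pi)^2$.

Let $\pi_t$ be the conditional distribution after $t$ stages, and let $d$ be the relevant distance. Telescoping gives $\sum_{t\ge0}\mathbb E\,d(\pi_t)^2\le I(\mu)$. So some $t\in\{0,\dots,\lfloor I(\mu)/\theta^2\rfloor\}$ has $\mathbb E\,d(\pi_t)^2\le\theta^2$. Stop after that many stages and apply Jensen's inequality. ∎

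**Proof of Theorem 2(a).** Let $\mathcal P$ be the set of sign matrices on $X\times Y$ with at most $2^k$ distinct rows. These are the functions computed exactly by $k$-bit one-way protocols. Bob chooses $\tilde g\in\mathcal P$ with $\Delta_\mu(g,\tilde g)\le\epsilon$.

First run the one-way protocol of Lemma 8 with $C=k(\lfloor\theta^{-2}\rfloor+1)$. This costs $O(kI(\mu)/\theta^4)$ bits. Let $\pi$ be the resulting conditional distribution and put $d=d_C^\to(\pi)$.

Next Alice privately simplifies $f$. Starting with a constant map $M$, she sets $f'=\mathbb E_\pi[f\mid M(x),y]$, with $f'=0$ on null atoms. While some $P\in\mathcal P$ has $|\mathbb E_\pi[(f-f')P]|>\theta$, she appends the $k$-bit row label of $P$ to $M$ and recomputes $f'$.

Each such step makes $P$ a function of $(M(x),y)$. By Cauchy–Schwarz and Pythagoras, it increases $\mathbb E_\pi[(f')^2]$ by more than $\theta^2$. So there are at most $\theta^{-2}$ steps. At the end, for every $P\in\mathcal P$, the product $f'P$ is a $[-1,1]$-valued function of $y$ and a $C$-bit function of $x$. Therefore
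$$\big|\mathbb E_\pi[fP]-\mathbb E_{\pi^\times}[f'P]\big|\le\theta+2d\qquad\text{for all }P\in\mathcal P.\tag{4}$$

The players now apply Fact D, under the $Y$-marginal of $\pi$, to Alice's row $f'(x,\cdot)$ and the distinct rows of $\tilde g$. Bob selects the row with the largest estimate and outputs its value at $y$. This costs $O(\theta^{-2}\rho^{-2}(k+\log(1/\theta)))$ bits.

For each fixing $\omega$ of all the randomness, this last step computes a function $P_\omega\in\mathcal P$. For every $x$, the selected row is within $2\theta$ of the best row except with probability $\theta$. Hence
$$\mathbb E_\omega\mathbb E_{\pi^\times}[f'P_\omega]\ge\mathbb E_{\pi^\times}[f'\tilde g]-4\theta.$$
Apply (4) to both sides and use $\mathbb E_\pi[fP]=1-2\Delta_\pi(f,P)$. This gives
$$\mathbb E_\omega\,\Delta_\pi(f,P_\omega)\le\Delta_\pi(f,\tilde g)+3\theta+2d.$$

Averaging over $\pi$, the output differs from $f$ with probability at most $\delta+\epsilon+5\theta$. It therefore differs from $g$ with probability at most $2\delta+\epsilon+5\theta$. Replace $\theta$ by $\theta/5$. ∎

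## 6. Interactive protocols

Alice knows a rectangle partition for her function, and Bob knows one for his. The two partitions may be unrelated. Our protocol narrows down the inputs until the two partitions are nearly independent. Two functions that are both close and nearly independent must be nearly constant, so a sample then reveals the answer.

For a partition $R$ of $X\times Y$ into rectangles, let $R(x,y)$ be the cell containing $(x,y)$. Let $\operatorname{dep}(U,V)$ be the total variation distance between the law of $(U,V)$ and the product of its marginals. By Pinsker's inequality, $\operatorname{dep}(U,V)\le\sqrt{I(U;V)}$.

The next lemma is a distributional relative of the observation that disjoint rectangles are disjoint in rows or in columns [AUY]; compare [HJR].

**Lemma 9.** Let $R,Q$ be rectangle partitions. Let $x,x'\sim\nu_X$ and $y,y'\sim\nu_Y$ all be independent. Then
$$\operatorname{dep}\big(R(x,y),Q(x,y)\big)\le\operatorname{dep}\big(R(x,y'),Q(x,y)\big)+\operatorname{dep}\big(R(x,y),Q(x',y)\big).$$

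*Proof.* For cells $A\times B$ of $R$ and $A'\times B'$ of $Q$, both of positive measure, put
$$p=\nu_X(A)\nu_Y(B)\nu_X(A')\nu_Y(B'),\qquad u=\frac{\nu_X(A\cap A')}{\nu_X(A)\nu_X(A')},\qquad v=\frac{\nu_Y(B\cap B')}{\nu_Y(B)\nu_Y(B')}.$$

The three pairs in the statement take this pair of values with probabilities $puv$, $pu$ and $pv$, respectively. In each case the product of the marginal probabilities is $p$. So the three distances are $\sum p(1-uv)_+$, $\sum p(1-u)_+$ and $\sum p(1-v)_+$. The lemma follows from $(1-uv)_+\le(1-u)_++(1-v)_+$, which holds for all $u,v\ge0$. ∎

**Lemma 10.** Let $\nu=\nu_X\times\nu_Y$ be known to both players. Alice knows a partition $R$ into at most $2^K$ rectangles and a Boolean function $\tilde f$ that is constant on its cells. Bob similarly knows $Q$ and $\tilde g$. Put $s=\lceil4K/\theta^2\rceil$. There is a public-coin protocol of cost $O(Ks^2)$ with the following properties.

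1. Under $\nu$, it fails to output $\tilde g(x,y)$ with probability at most $\Delta_\nu(\tilde f,\tilde g)+2\theta$.
2. For fixed $R,Q,\tilde f,\tilde g$ and fixed coins, the failure event is determined by the transcript of an ordinary deterministic protocol of cost $(2s+1)K$.

*Proof.* Alice privately maintains a set $S_t\ni x$, and Bob privately maintains a set $T_t\ni y$. Initially $S_1=X$ and $T_1=Y$. Put $\Lambda=\lceil2s\,4^{Ks}/\theta\rceil$. For $t=1,\dots,s$ they do the following.

- They publicly draw a fresh list of $\Lambda$ independent samples from $\nu_X$, and another from $\nu_Y$.
- Alice sends the index of the first sample $x_t$ that lies in $S_t$. Bob sends the index of the first sample $y_t$ that lies in $T_t$. If either does not exist, they abort, which counts as failure.
- Alice computes $U_t=R(x,y_t)$ and Bob computes $V_t=Q(x_t,y)$. Without communicating, they set
$$S_{t+1}=\{x'\in S_t:R(x',y_t)=U_t\},\qquad T_{t+1}=\{y'\in T_t:Q(x_t,y')=V_t\}.$$

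Finally they publicly choose a uniform $t\in[s]$. Alice sends $\tilde f(x_t,y_t)$ and Bob outputs it. The cost is $O(s\log\Lambda)=O(Ks^2)$.

*Property 2.* Players who know $R,Q,\tilde f,\tilde g$ and the coins can simulate the process by exchanging $U_t$ and $V_t$ at each step. This determines the output and any abort. They must also determine $\tilde g(x,y)$. For this property we take $Q$ to be the leaf partition of a $K$-bit protocol, as it is in our only application, and they run that protocol. The total cost is $(2s+1)K$.

*Property 1.* First suppose that the lists are infinite, so that almost surely there is no abort. Let $H_t=(x_i,y_i,U_i,V_i)_{i<t}$. This history determines $S_t$ and $T_t$. Its probability given $(x,y)$ is
$$\mathbf 1\{x\in S_t\}\,\mathbf 1\{y\in T_t\}\prod_{i<t}\nu_X(x_i\mid S_i)\,\nu_Y(y_i\mid T_i).$$
Hence, given $H_t$, the four variables $x,x_t,y,y_t$ are independent, with $x,x_t\sim\nu_X|_{S_t}$ and $y,y_t\sim\nu_Y|_{T_t}$.

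Write $\mathbf R=R(x,y)$ and $\mathbf Q=Q(x,y)$. Each has entropy at most $K$, and $H_{t+1}$ contains $H_t,U_t,V_t$. The chain rule gives
$$\sum_{t=1}^s I(U_t;\mathbf Q\mid H_t)\le K,\qquad \sum_{t=1}^s I(V_t;\mathbf R\mid H_t)\le K.$$
Apply Lemma 9 conditionally on $H_t$, followed by Pinsker's and Jensen's inequalities. We obtain
$$\frac1s\sum_{t=1}^s\mathbb E\operatorname{dep}(\mathbf R,\mathbf Q\mid H_t)\le2\sqrt{K/s}\le\theta.$$

Given $H_t$, the law of $(R(x_t,y_t),\mathbf Q)$ is exactly the product of the marginals of $(\mathbf R,\mathbf Q)$. Thus
$$\Pr[\tilde f(x_t,y_t)\ne\tilde g(x,y)\mid H_t]\le\Pr[\tilde f(x,y)\ne\tilde g(x,y)\mid H_t]+\operatorname{dep}(\mathbf R,\mathbf Q\mid H_t).$$
Averaging over $t$ and $H_t$ bounds the error by $\Delta_\nu(\tilde f,\tilde g)+\theta$.

It remains to truncate the lists. Fix the lists before step $t$. As $(x,y)$ varies, $S_t\times T_t$ ranges over at most $4^{Ks}$ disjoint rectangles and always contains $(x,y)$. Therefore $\mathbb E[1/\nu(S_t\times T_t)]\le4^{Ks}$.

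A list of $\Lambda$ samples misses a set of measure $p$ with probability $(1-p)^\Lambda\le1/(p\Lambda)$. So each of the $2s$ lists causes an abort with probability at most $4^{Ks}/\Lambda$. The total abort probability is at most $\theta$. ∎

Property 2 is thus asserted, and used, only when $Q$ is the leaf partition of a $K$-bit protocol. Property 1 holds for arbitrary rectangle partitions.

**Proof of Theorem 3.** Alice chooses a $k$-bit protocol for $f$ with error at most $\epsilon$, and Bob chooses one for $g$. Let $\tilde f,\tilde g$ be the functions these protocols compute. Then $\Delta_\mu(\tilde f,\tilde g)\le\delta+2\epsilon$. Appending the output bit gives protocols of cost $K=k+1$. Let $R,Q$ be their leaf partitions.

Run Lemma 8 with $C=(2s+1)K$, where $s$ is as in Lemma 10. Let $\pi$ be the resulting conditional distribution. Then run Lemma 10 with $\nu=\pi^\times$.

By property 2, the failure probabilities under $\pi$ and $\pi^\times$ differ by at most $d_C(\pi)$. The event $\tilde f\ne\tilde g$ is decided by a $2K$-bit protocol, so its two probabilities also differ by at most $d_C(\pi)$. The probability under $\pi$ of not outputting $\tilde g(x,y)$ is therefore at most
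$$\Delta_\pi(\tilde f,\tilde g)+2\theta+2d_C(\pi).$$

Averaging over $\pi$ and adding $\Delta_\mu(g,\tilde g)$ bounds the error by $3\epsilon+\delta+4\theta$. The cost is
$$\frac{CI(\mu)}{\theta^2}+O(Ks^2)=O\!\left(\frac{k^2I(\mu)+k^3}{\theta^4}\right).$$
Replace $\theta$ by $\theta/4$. ∎

## 7. What remains open

By Theorem 2(c), the linear dependence on $I$ in Theorem 3 is optimal. We do not know the optimal dependence on $k$ in that theorem. We also do not know whether a polynomial bound is possible when the number of rounds must be preserved.
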